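\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$SU(2)$ symmetry makes excited eigenstates unstable to a weak bond at any disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenstates of a many-body localized (MBL) system survive weak local perturbations. In $SU(2)$-symmetric chains this stability is believed to fail, on the evidence of resonance counting between approximate, tree-like eigenstates. We prove an instability of the exact eigenstates of the nearest-neighbor random Heisenberg chain, at infinite temperature and for every continuous distribution of couplings. Let two chains of total length $L$ be joined by a bond from a range of strengths that has probability $p>0$. The mean of the largest squared overlap with a decoupled eigenstate is then at most of order $1/(pL)+L^{-\kappa}$, with a universal $\kappa>0$, and at least $L^{1/2-o(1)}$ pairs of multiplets hybridize. For the usual distributions, the instability length is therefore at most a power of the inverse bond strength. The proof rests on an uncertainty relation valid in every orthonormal basis: the spins of the left and right parts of a chain can be good quantum numbers at essentially one cut only. Neither perturbation theory nor an ansatz for the eigenstates is used.
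\end{abstract}
\maketitle

{\it Introduction.} Strong disorder can prevent an isolated interacting system from reaching equilibrium~\cite{Basko,Gornyi}. The resulting many-body localized (MBL) phase is described by quasi-local integrals of motion~\cite{SPA13,HNO,Imbrie}. Its eigenstates are stable under weak local perturbations, although the level spacing is exponentially small, and this stability is a standard criterion for localization~\cite{SPA15}.

Non-Abelian symmetries are incompatible with a complete set of symmetric quasi-local integrals of motion~\cite{PV}. They might still allow other non-ergodic phases. The basic test case is the random Heisenberg chain,
\begin{equation}\label{eq:H}
H=\sum_{i=1}^{L-1}J_i\,{\bf s}_i\cdot{\bf s}_{i+1},
\end{equation}
where the ${\bf s}_i$ are spins $1/2$ and the $J_i$ are independent with a common distribution $P$.

Protopopov, Ho, and Abanin~\cite{PHA} examined the scenario in which the multiplets of two subsystems remain almost intact when the subsystems are joined. It leads to tree-like eigenstates, which they realized in a fixed-point Hamiltonian. Comparing the typical matrix element of a bond $\delta J\,{\bf s}_1\cdot{\bf s}_L$ with a level spacing, they argued that the trees become unstable beyond a length $L_c$ with $\ln L_c\propto\ln^2(J/\delta J)$, where $J$ is the typical coupling. Later work counted resonances numerically for the trees that the renormalization group assigns to Eq.~(\ref{eq:H})~\cite{PRX}, and obtained power-law thresholds for discrete groups and anyon chains from a model of the energy denominators~\cite{Ware}. These arguments start from tree states and treat the perturbation at low order. Direct simulations at strong disorder find a subthermal regime at the accessible sizes~\cite{PRX,Saraidaris}. The rigorous results closest to this problem concern the entanglement forced by the symmetry~\cite{Li,Moharramipour}, rather than the response to a perturbation.

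Here we prove that the exact eigenstates of Eq.~(\ref{eq:H}) are unstable to a weak joining bond, at every disorder strength. We first show that no basis of states can be stable at two well-separated cuts. In a random chain no weak bond is distinguished from the others, and so almost none of them can be stable. The relation to the renormalization group, and the limits of the result, are discussed at the end. Complete proofs are given in the Supplemental Material.

{\it Stability in the conventional MBL phase.} Cut the chain at the bond $x$ into $A=[1,x]$ and $B=[x+1,L]$, and write
\begin{equation}\label{eq:join}
H=H_A+H_B+\delta J\,{\bf s}_x\cdot{\bf s}_{x+1}.
\end{equation}
For an eigenstate $\psi$ of $H$, define the fidelity
\begin{equation}
F_x(\psi)=\max_\chi|\la\chi|\psi\ra|^2,
\end{equation}
where $\chi$ runs over the eigenstates of $H_A+H_B$. In the symmetric case, $\chi$ is a multiplet of $A$ and a multiplet of $B$ fused to a definite total spin and projection, so that the degeneracy due to fusion is not counted as an instability. We denote the infinite-temperature average over a basis by $\la\cdots\ra=2^{-L}\sum_\psi(\cdots)$.

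In the usual description of MBL, a weak bond only deforms nearby integrals of motion. Then $\la F_x\ra$ stays close to one as $L\to\infty$, at all typical weak bonds simultaneously. An Abelian symmetry does not obstruct this, because the charges of all intervals commute.

{\it $SU(2)$ symmetry allows only one stable cut.} Every $\chi$ has definite block spins $S_A=a$ and $S_B=b$. Let $\Pi^x_{ab}$ project onto these values, and set
\begin{equation}
W_x(\psi;N)=\max_{|{\cal S}|\le N}\ \sum_{(a,b)\in{\cal S}}\|\Pi^x_{ab}\psi\|^2 .
\end{equation}
This quantity bounds the weight of $\psi$ on any $N$ pairs of decoupled multiplets. In particular, $F_x\le W_x(1)$.

Two cuts $y<x$ divide the chain into blocks $1$, $2$, $3$. Stability at $y$ requires a sharp value of the spin $S_{23}$ of the last two blocks, and stability at $x$ requires a sharp $S_{12}$. These two operators do not commute. The consequence is the following.

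{\bf Theorem 1.} {\it There are absolute constants $c,C>0$ with this property. Let $0<\eta\le1/2$, $N=L^{1/2-\eta}$ and $\eps=L^{-c\eta}$. Call two cuts close if one of the three blocks they define has fewer than $\eps^2L$ sites. Then, for every orthonormal basis and every set ${\cal C}$ of $\nu$ cuts containing $\nu_c$ close pairs,}
\begin{multline}\label{eq:thm1}
\sum_{x\in{\cal C}}\la W_x(N)\ra\le\Big(\frac1\eta-1\Big)\\
\times\Big[1+\sqrt{C\eps^{1/2}\nu(\nu-1)+2\nu_c}\,\Big].
\end{multline}

For $\eta=1/2$ and a fixed number of macroscopically separated cuts, this gives
\begin{equation}\label{eq:mono}
\sum_{x\in{\cal C}}\la F_x\ra\le1+o(1).
\end{equation}
The theorem makes no reference to a Hamiltonian. The symmetry enters only through the fact that decoupled eigenstates carry definite block spins. The constant $1$ in Eq.~(\ref{eq:mono}) is attained by any tree basis, at the cut below its root. The exponent $1/2$ in $N$ is also optimal (Sec.~S-E).

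{\it Matrix elements.} The proof requires the overlaps $\la n|m\ra$ between states with $S_{23}=n$ and $S_{12}=m$, which are normalized $6j$ symbols. Typical block spins are of order $L^{1/2}$, and the semiclassical picture~\cite{PR,Aquilanti} suggests $|\la n|m\ra|\sim L^{-1/4}$. This estimate fails near the classical turning points, where the overlaps are larger.

We therefore split the identity as $1=(1-R)+R$, with an explicit operator $R$ that contains the contribution of the turning points. Up to powers of $1/\eps$, every element $\la n|(1-R)|m\ra$ is at most $L^{-1/4}$. The remainder satisfies $2^{-L}{\rm tr}\,R^\dagger R=O(\eps)$, so it is small on most states of any basis. It follows that the components of $\psi$ concentrated on few spin values at different cuts are almost orthogonal to each other. Their weights must then add up to at most about one, for each of the $1/\eta-1$ or fewer classes into which we sort these components.

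{\it Instability with respect to a weak bond.} We now return to the random chain. We assume only that $P$ has no atoms. Distinct multiplets then have distinct energies with probability one (Sec.~S-D), so the eigenbases above are unambiguous.

{\bf Theorem 2.} {\it Let ${\cal E}$ be any set of coupling values with $p=P({\cal E})>0$. In Eq.~(\ref{eq:join}), choose $x$ uniformly from $1,\dots,L-1$, let $H_A$ and $H_B$ be independent random chains, and draw $\delta J$ from $P$ conditioned on ${\cal E}$. For every $0<\eta\le1/2$, the exact eigenstates of $H$ satisfy}
\begin{equation}\label{eq:thm2}
\overline{\la W_x(L^{1/2-\eta})\ra}\le\Big(\frac1\eta-1\Big)\Big[\frac1{p(L-1)}+CL^{-c\eta/4}\Big].
\end{equation}
{\it The bar averages over $x$ and the couplings. The constants $c$ and $C$ do not depend on $P$, ${\cal E}$, $\eta$ or $L$.}

The proof applies Theorem 1 to the set of all bonds whose couplings lie in ${\cal E}$. There are about $pL$ of them, and they must share a total weight of order one.

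Theorem 2 has three consequences. First,
\begin{equation}\label{eq:fid}
\overline{\la F_x\ra}\le\frac1{p(L-1)}+CL^{-c/8},
\end{equation}
so a typical eigenstate becomes orthogonal to every decoupled eigenstate. Second, the same bound holds for the long-time average of the return probability after the bond is suddenly switched on. Third, for fixed ${\cal E}$ and $L\to\infty$, any $L^{1/2-\eta}$ pairs of multiplets carry a vanishing weight. The mean Shannon entropy of an eigenstate in the decoupled basis is thus at least $[\frac12-o(1)]\ln L$.

The second term of Eq.~(\ref{eq:fid}) does not depend on the bond. As the bond is weakened, the length $L_c$ beyond which the mean fidelity is below any given threshold is therefore $O(1/p)$. Consider the distributions of Ref.~\cite{PRX}, for which $|J_i|<\delta$ has probability $(\delta/J)^\alpha$ when $\delta\le J$. For bonds with $\delta/2\le|\delta J|\le\delta$ we obtain
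\begin{equation}\label{eq:Lc}
L_c\le{\rm const}\times(J/\delta)^{\alpha},
\end{equation}
with a prefactor that depends only on $\alpha$ and the threshold. Box and Gaussian distributions centered at zero give the exponent $\alpha=1$. Equation~(\ref{eq:Lc}) is an upper bound for the microscopic chain, and it grows more slowly than the length estimated from the fixed-point model in Ref.~\cite{PHA}.

{\it Relation to RSRG-X.} The real-space renormalization group for excited states (RSRG-X)~\cite{VPP,ADM} builds a tree by fusing the most strongly coupled spins first. In that language, a bond leaves the multiplets on its two sides intact only if it is decimated last. One of $pL$ comparable bonds has a chance of at most about $1/(pL)$ to be the last, which explains the first term of Eq.~(\ref{eq:fid}). Theorem 2 shows that this conclusion survives all corrections to RSRG-X, including a complete breakdown of the procedure.

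A related power-law decay of overlaps was found by the renormalization group for the ground state of a cut random-singlet chain~\cite{VM}. Small overlaps also occur in MBL systems when states are paired by their order in energy~\cite{KNS,Deng}. That effect comes from level crossings and disappears when the best partner is chosen, as it is in $F_x$.

Our result has the following limits. The bond joins two chains, whereas the bond of Ref.~\cite{PHA} closes a ring. Its strength must lie in the support of $P$, and its position is averaged over. The constants are not optimized, and no time scale is obtained.

We also do not prove thermalization, and no single-bond test can do so by itself. For example, the perturbed fixed-point Hamiltonian of Ref.~\cite{PHA} conserves the spin of every block of its tree that contains neither end site. Its eigenstates can therefore be chosen as superpositions of $e^{O(\ln^2L)}$ tree states, each of Schmidt rank $e^{O(\ln^2L)}$. Their entanglement entropy is $O(\ln^2L)$ for every $\delta J$ (cf.\ Ref.~\cite{PRX}), far below a volume law.

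{\it Summary.} We have shown that the spins of the two parts of a chain can be good quantum numbers at essentially one cut only. For the random Heisenberg chain this implies that a weak joining bond hybridizes a diverging number of multiplets, at any disorder strength, beyond a length set by the density of such bonds. Hence there is no phase of this model, tree-like or otherwise, in which multiplets stay intact when long subsystems are joined. Extensions to finite temperature, to groups of higher rank, and to the closing of a ring remain open.

\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{S-A. Introduction}

This supplement proves Theorems 1 and 2. The only quoted input is standard angular momentum theory, including the matrix elements (\ref{S:t}) and (\ref{S:d}).

\subsection*{S-A1. Notations}

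For $0<\eps\le1$ we put
\begin{equation}
\sigma=\sqrt L,\qquad \Delta=\eps^2\sigma,\qquad q=\lceil1/\eps\rceil .
\end{equation}
In Secs.~S-B and S-C1 we assume $\eps^3\sigma\ge8$, which implies $\Delta\ge8$ and $2q\le\Delta/2$. The notation $X\lesssim Y$ means $X\le C\eps^{-C}Y$ for an absolute constant $C$. Probabilities of spin values refer to the infinite-temperature state.

\subsection*{S-A2. Structure and summary}

In Sec.~S-B we bound differences of recoupling coefficients, including at and beyond the turning points. In Sec.~S-C we construct the operator $R$ and prove Theorem 1. Section S-D treats the random chain and proves Theorem 2 with its consequences. Section S-E shows that the exponent in Theorem 1 is optimal.

\section*{S-B. Recoupling coefficients in a given sector}

\subsection*{S-B1. Preliminary symmetry considerations}

Divide the chain into three blocks with spins $j_1,j_2,j_3$, and let $j$ be the total spin. The subspace with these four values is the tensor product of three multiplicity spaces, the spin-$j$ representation, and a fusion space ${\cal F}$. We call it a sector. The operators ${\bf S}_{12}^2$ and ${\bf S}_{23}^2$ preserve each sector and act only on ${\cal F}$, where both have simple spectrum. Their eigenbases are $|m\ra$ and $|n\ra$, with eigenvalues $m(m+1)$ and $n(n+1)$. The label $m$ runs in unit steps from
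\begin{equation}
m_-=\max(|j_1-j_2|,|j-j_3|)\qquad\text{to}\qquad m_+=\min(j_1+j_2,\,j+j_3).
\end{equation}
We say that $m$ has {\it margin} $u$ if $j_1,j_2,j_3,j\le\sigma/\eps$ and $m_-+u\le m\le m_+-u$.

We need two counting facts. The spin $j_1$ of any block of $\ell$ sites obeys
\begin{equation}\label{S:moments}
\la j_1(j_1+1)\ra=\frac{3\ell}4,\qquad
\Big\la\frac1{2j_1+1}\Big\ra=2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}\le\frac1{\sqrt\ell}.
\end{equation}
The second identity holds because each multiplet contains exactly one state with $S^z\in\{0,\frac12\}$. Next, given the spins $j_1,j_2$ of two disjoint blocks, each allowed spin $m$ of their union has probability
\begin{equation}\label{S:fusion}
\frac{2m+1}{(2j_1+1)(2j_2+1)}\le\frac1{2j_1+1}+\frac1{2j_2+1}.
\end{equation}

\subsection*{S-B2. Recursion relation}

The operator ${\bf S}_{23}^2$ is tridiagonal in the basis $|m\ra$~\cite{SG}. We choose the phases so that the elements $t_m=\la m-1|{\bf S}_{23}^2|m\ra$ are positive for $m_-<m\le m_+$. Writing $\hat k=k(k+1)$ and $d_m=\la m|{\bf S}_{23}^2|m\ra$, one has for $m\ge1$
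\begin{align}
t_m^2&=\frac{[m^2-(j_1-j_2)^2]\,[(j_1+j_2+1)^2-m^2]\,[m^2-(j-j_3)^2]\,[(j+j_3+1)^2-m^2]}{4m^2(4m^2-1)},\label{S:t}\\
d_m&=\hat j_2+\hat j_3+\frac{(\hat m+\hat j_2-\hat j_1)(\hat j-\hat m-\hat j_3)}{2\hat m}.\label{S:d}
\end{align}
Note that $t_{m_++1}=0$. Fix $n$, take $\phi_m=\la m|n\ra$ real, and set $\phi_m=0$ outside $[m_-,m_+]$. Then
\begin{equation}\label{S:rec}
t_{m+1}\phi_{m+1}+t_m\phi_{m-1}=e_m\phi_m,\qquad e_m=\hat n-d_m,\qquad\sum_m\phi_m^2=1 .
\end{equation}

Suppose that $j_1,j_2,j_3,j\le\sigma/\eps$, and regard $m$ as a real variable in $[\Delta/2,\,2\sigma/\eps+1]$. The numerators in Eqs.~(\ref{S:t}) and (\ref{S:d}) are polynomials in variables of size $O(\sigma/\eps)$. The denominators are bounded below by constant multiples of $\Delta^4$ and $\Delta^2$. Therefore
\begin{equation}\label{S:sizes}
|t_m^2|\lesssim\sigma^4,\qquad|\partial_mt_m^2|\lesssim\sigma^3,\qquad|e_m|\lesssim\sigma^2,\qquad|\partial_me_m|\lesssim\sigma .
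\end{equation}
If $m$ has margin $\Delta$, each bracket in Eq.~(\ref{S:t}) is at least $\Delta^2$, and hence
\begin{equation}\label{S:tlow}
1/t_m\lesssim\sigma^{-2}.
\end{equation}

\subsection*{S-B3. A uniform bound on differences}

{\bf Lemma 1.} {\it If $m$ has margin $\Delta$, then $|\phi_{m+1}-\phi_{m-1}|\lesssim\sigma^{-1/2}$ for every $n$.}

{\it Proof. Step 1: a slowly varying quadratic form.} We use a Tur\'an-type form of the kind studied in Ref.~\cite{DN}. Define
\begin{equation}\label{S:G}
D_k=t_{k+1}\phi_{k+1}-t_k\phi_{k-1},\qquad G_k=D_k^2+(4t_{k+1}^2-e_k^2)\phi_k^2 .
\end{equation}
By Eq.~(\ref{S:rec}), $D_k=e_k\phi_k-2t_k\phi_{k-1}=2t_{k+1}\phi_{k+1}-e_k\phi_k$. These two expressions give
\begin{equation}
\tfrac14G_k=t_k^2\phi_{k-1}^2+t_{k+1}^2\phi_k^2-e_kt_k\phi_{k-1}\phi_k
=t_{k+1}^2(\phi_k^2+\phi_{k+1}^2)-e_kt_{k+1}\phi_k\phi_{k+1}.
\end{equation}
The second form shows that $G_{m_+}=0$. Subtracting the second form at $k$ from the first form at $k+1$, we find
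\begin{equation}
\tfrac14(G_{k+1}-G_k)=(t_{k+2}^2-t_{k+1}^2)\phi_{k+1}^2-(e_{k+1}-e_k)\,t_{k+1}\phi_k\phi_{k+1}.
\end{equation}
Sum this from $k=m$ to $m_+-1$. Equation~(\ref{S:sizes}) and the normalization of $\phi$ give
\begin{equation}\label{S:Gbound}
|G_m|\lesssim\sigma^3 .
\end{equation}

{\it Step 2: the classically forbidden region.} Put $\mu_k=e_k^2-2t_k^2-2t_{k+1}^2$. We claim that
\begin{equation}\label{S:mu}
\mu_m\phi_m^2\lesssim\sigma^3 .
\end{equation}
We may assume $\mu_m>0$. All $k$ with $|k-m|\le\Delta/2$ satisfy $m_-<k<m_+$ and $k\ge\Delta/2$. By Eq.~(\ref{S:sizes}), $\mu_k$ changes by at most $\Gamma$ per step in this window, for some $0<\Gamma\lesssim\sigma^3$. Let $r=\lfloor\min(\mu_m/\Gamma,\Delta/2)\rfloor$.

For $|k-m|\le r$ we have $\mu_k\ge0$, and so $|e_k|\ge t_k+t_{k+1}$. The recursion then gives $t_{k+1}|\phi_{k+1}|+t_k|\phi_{k-1}|\ge(t_k+t_{k+1})|\phi_k|$. Equivalently,
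\begin{equation}
\Phi_{k+1}\ge\Phi_k,\qquad\text{where}\quad\Phi_k=t_k(|\phi_k|-|\phi_{k-1}|).
\end{equation}
If $\Phi_{m+1}\ge0$, it follows that $|\phi_k|\ge|\phi_m|$ on $[m,m+r]$. If $\Phi_{m+1}<0$, the same inequality holds on $[m-r,m]$. In both cases $(r+1)\phi_m^2\le1$. Thus $\mu_m\phi_m^2\le\max(\Gamma,2\mu_m/\Delta)\lesssim\sigma^3$, as claimed.

{\it Step 3.} Equations (\ref{S:sizes}), (\ref{S:G}), (\ref{S:Gbound}) and (\ref{S:mu}) yield
\begin{equation}
D_m^2=G_m+\mu_m\phi_m^2+2(t_m^2-t_{m+1}^2)\phi_m^2\lesssim\sigma^3 .
\end{equation}
Also, $|t_{m+1}-t_m|\le|t_{m+1}^2-t_m^2|/t_m\lesssim\sigma$. The lemma now follows from Eq.~(\ref{S:tlow}) and the identity
\begin{equation}
t_m(\phi_{m+1}-\phi_{m-1})=D_m-(t_{m+1}-t_m)\phi_{m+1}.\qquad\square
\end{equation}

\section*{S-C. Statistics over a basis}

\subsection*{S-C1. Separating the turning points}

In every sector, define $R$ on ${\cal F}$ by
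\begin{equation}\label{S:R}
R|m\ra=\frac1q\sum_{k=1}^q|m+2k\ra\quad\text{if $m$ has margin $2\Delta$},\qquad R|m\ra=|m\ra\quad\text{otherwise}.
\end{equation}
It acts as the identity on the other tensor factors. The operator $R$ depends only on the two cuts and on $\eps$.

{\bf Lemma 2.} {\it Suppose that each of the three blocks has at least $\eps^2L$ sites. Then:

(i) $|\la n|(1-R)|m\ra|\lesssim L^{-1/4}$ for all $m,n$ in all sectors;

(ii) $2^{-L}{\rm tr}\,R^\dagger R\le28\eps$;

(iii) if a function $f(m,j_3)$ changes by at most $\eps^2$ when $m$ changes by one, then $\|[R,f]\|\le3\eps$.}

{\it Proof.} (i) The element vanishes unless $m$ has margin $2\Delta$. In that case it equals $q^{-1}\sum_{k=1}^q(\phi_m-\phi_{m+2k})$. Each term is a sum of at most $q$ differences $\phi_{m'-1}-\phi_{m'+1}$ with $m<m'<m+2q$. Every such $m'$ has margin $\Delta$, so Lemma 1 applies.

(ii) The squared norm of $R|m\ra$ is $1/q\le\eps$ if $m$ has margin $2\Delta$, and it is $1$ otherwise. It remains to bound the probability that the margin condition fails.

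By Eq.~(\ref{S:moments}) and Markov's inequality, each of $j_1,j_2,j_3,j$ exceeds $\sigma/\eps$ with probability at most $3\eps^2/4$. Otherwise, failure means that a triangle inequality for $(j_1,j_2,m)$ or for $(m,j_3,j)$ holds with slack less than $2\Delta$. Given $j_1,j_2$, the first possibility concerns at most $2(2\Delta+1)\le6\Delta$ values of $m$. By Eqs.~(\ref{S:fusion}) and (\ref{S:moments}), its probability is at most $6\Delta\cdot2/(\eps\sigma)=12\eps$. The same argument, applied to the fusion of $m$ and $j_3$ into $j$, bounds the second possibility. The total is at most $\eps+3\eps^2+24\eps\le28\eps$.

(iii) The diagonal part of $R$ commutes with $f$. The commutator of $f$ with the $k$th shift in Eq.~(\ref{S:R}) is a weighted shift of norm at most $2k\eps^2$. Averaging over $k$ gives $(q+1)\eps^2\le3\eps$. $\square$

\subsection*{S-C2. Two cuts}

We now prove Theorem 1, with $\eps=L^{-c\eta}$ and a constant $c\le1/6$ to be fixed below. If $L<8^4$, then $\eps\ge1/2$, and Eq.~(\ref{eq:thm1}) follows for $C\ge2$ from $W_x\le1$ and $\nu\le1+\sqrt{\nu(\nu-1)}$. We thus assume $L\ge8^4$, so that $\eps^3\sigma\ge L^{1/4}\ge8$.

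For each basis state $\psi$ and cut $x$, let ${\cal S}_x$ be a set of at most $N$ pairs $(a,b)$ that attains $W_x(\psi;N)$. Call the pairs with a common value of $a$ a row. Put $Q=L^{\eta/2}$, and let ${\cal S}_x^k$ be the union of the rows of ${\cal S}_x$ whose size lies in $[Q^k,Q^{k+1})$. Since $N=Q^{1/\eta-2}$, there are at most $1/\eta-1$ classes $k=0,1,\dots$. The set ${\cal S}^k_x$ has at most $NQ^{-k}$ rows.

Fix $k$. We replace the indicator of ${\cal S}^k_x$ by a function that varies slowly with $a$:
\begin{equation}
f_x(a,b)=\max\Big\{0,\ 1-\eps^2\min_{a':\,(a',b)\in{\cal S}^k_x}|a-a'|\Big\},
\end{equation}
where an empty minimum is $+\infty$. This function takes values in $[0,1]$, equals $1$ on ${\cal S}_x^k$, and changes by at most $\eps^2$ per unit step in $a$. Each pair contributes at most $3\eps^{-2}$ points to its support. Hence, for every $a$ and every $b$ respectively,
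\begin{equation}\label{S:support}
\#\{b:f_x(a,b)\ne0\}\le3\eps^{-2}Q^{k+1},\qquad\#\{a:f_x(a,b)\ne0\}\le3\eps^{-2}NQ^{-k}.
\end{equation}
We also write $f_x$ for the operator $\sum_{a,b}f_x(a,b)\Pi^x_{ab}$.

Let $y<x$ be two cuts that are not close, and let $R$ be the corresponding operator. In a given sector, $f_y=f_y(j_1,n)$ is diagonal in the basis $|n\ra$, and $f_x=f_x(m,j_3)$ is diagonal in the basis $|m\ra$. As in the uncertainty principle of Ref.~\cite{DS}, we bound an operator norm by a Hilbert--Schmidt norm. Apply the first bound of Eq.~(\ref{S:support}) to $f_y$ and the second to $f_x$. The matrix $\la n|f_y(1-R)f_x|m\ra$ then has at most $9\eps^{-4}NQ$ nonzero entries, and each is $\lesssim L^{-1/4}$ by Lemma 2(i). Since $NQ=L^{1/2-\eta/2}$, taking the maximum over sectors gives
\begin{equation}
\|f_y(1-R)f_x\|\le C_1\eps^{-C_1}L^{-\eta/4},
\end{equation}
with an absolute constant $C_1\ge1$. We fix $c=1/[4(C_1+1)]$, so that the right-hand side equals $C_1\eps$.

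By Lemma 2(iii), $\|Rf_x\psi\|\le\|R\psi\|+3\eps$. Therefore
\begin{equation}
|\la f_y\psi|f_x\psi\ra|\le(C_1+3)\eps+\|R\psi\| .
\end{equation}
The functions $f_x,f_y$ depend on $\psi$, but $R$ does not. For any orthonormal basis, Lemma 2(ii) gives $\big\la\|R\psi\|\big\ra\le(2^{-L}{\rm tr}\,R^\dagger R)^{1/2}\le\sqrt{28\eps}$. We conclude that
\begin{equation}\label{S:pair}
\big\la\,|\la f_y\psi|f_x\psi\ra|\,\big\ra\le C\eps^{1/2}.
\end{equation}

\subsection*{S-C3. Many cuts}

The last step is the usual Bessel inequality for almost orthogonal vectors. For fixed $k$ and $\psi$, put
\begin{equation}
T=\sum_{x\in{\cal C}}\la\psi|f_x|\psi\ra,\qquad Y=\sum_{x,y\in{\cal C},\ x\ne y}|\la f_y\psi|f_x\psi\ra| .
\end{equation}
The Cauchy--Schwarz inequality and $f_x^2\le f_x$ give $T^2\le\|\sum_xf_x\psi\|^2\le T+Y$. Hence $T\le1+\sqrt Y$.

In $Y$ we bound the $2\nu_c$ terms from close pairs by $1$, and the others by Eq.~(\ref{S:pair}). By concavity of the square root,
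\begin{equation}
\la T\ra\le1+\sqrt{C\eps^{1/2}\nu(\nu-1)+2\nu_c}\,.
\end{equation}
Finally, $\la\psi|f_x|\psi\ra$ is at least the weight of $\psi$ on ${\cal S}_x^k$. Summing over the classes $k$ proves Theorem 1. $\square$

\section*{S-D. Averaging over disorder}

\subsection*{S-D1. Absence of accidental degeneracies}

{\bf Lemma 3.} {\it If $P$ has no atoms, then with probability one distinct multiplets of $H$ have distinct energies.}

{\it Proof.} We construct, by induction on $L$, couplings for which (a) distinct multiplets have distinct energies, and (b) ${\bf s}_L\cdot{\bf S}$ has a nonzero expectation value in every multiplet of total spin $S>0$. The case $L=1$ is immediate.

Attach one more spin with a small coupling $J_L$. A multiplet of spin $S$ gives rise to multiplets of spin $S'=S\pm\frac12$, or only $S'=\frac12$ if $S=0$. By (a), the spectrum at $J_L=0$ is nondegenerate at fixed $S'$ and fixed projection. The new eigenstates therefore converge to the fused states as $J_L\to0$.

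Two limiting energies coincide only if they come from the same parent. In the parent multiplet ${\bf s}_L$ projects to $g\,{\bf S}$, with $g\ne0$ by (b). The first-order shifts of the two descendants are $J_LgS/2$ and $-J_Lg(S+1)/2$, so (a) holds for small $J_L\ne0$. In the fused states the expectation value of ${\bf s}_{L+1}\cdot{\bf S}'$ is $(S'+1)/2$ or $-S'/2$, so (b) holds as well.

It follows that the discriminant of the characteristic polynomial of $H$, restricted to highest-weight vectors, is a nonzero polynomial in the couplings. By Fubini's theorem and induction on the number of variables, a nonzero polynomial in independent variables without atoms vanishes with probability zero. $\square$

The lemma applies equally to $H_A$ and $H_B$. Since $\Pi^x_{ab}$ commutes with rotations, $W_x$ is constant on each multiplet. It is thus a well-defined function of the couplings and the multiplet.

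\subsection*{S-D2. Proof of Theorem 2}

Draw all $L-1$ couplings independently from $P$, and let $\mathbb E$ denote this average. For each realization, apply Theorem 1 to the eigenbasis of $H$ and the set ${\cal C}=\{x:J_x\in{\cal E}\}$.

Among all cuts there are at most $3\eps^2L(L-1)\le6\eps^2(L-1)^2$ close pairs. Each pair of cuts belongs to ${\cal C}$ with probability $p^2$. Hence
\begin{equation}
\mathbb E[\nu(\nu-1)]\le p^2(L-1)^2,\qquad\mathbb E[2\nu_c]\le12\,\eps^2p^2(L-1)^2 .
\end{equation}
Averaging Eq.~(\ref{eq:thm1}) and using concavity once more, we get, with a new absolute constant $C$,
\begin{equation}
p\sum_{x=1}^{L-1}\mathbb E\big[\la W_x(N)\ra\,\big|\,J_x\in{\cal E}\big]
=\mathbb E\sum_{x\in{\cal C}}\la W_x(N)\ra
\le\Big(\frac1\eta-1\Big)\big[1+Cp(L-1)\eps^{1/4}\big].
\end{equation}
Conditioned on $J_x\in{\cal E}$, the chain has exactly the distribution specified in Theorem 2. Dividing by $p(L-1)$ gives Eq.~(\ref{eq:thm2}). $\square$

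\subsection*{S-D3. Fidelity, return probability and entropy}

Equation (\ref{eq:fid}) is the case $\eta=1/2$, because $F_x\le W_x(1)$.

A decoupled state $\chi$ has a definite spin projection, so by Lemma 3 the eigenstates $\psi$ that overlap with it have distinct energies. The long-time average of $|\la\chi|e^{-iHt}|\chi\ra|^2$ is therefore $\sum_\psi|\la\chi|\psi\ra|^4$. Its mean over $\chi$ is
\begin{equation}
2^{-L}\sum_{\psi,\chi}|\la\chi|\psi\ra|^4\le2^{-L}\sum_\psi F_x(\psi)\sum_\chi|\la\chi|\psi\ra|^2=\la F_x\ra .
\end{equation}

Every weight $\|\Pi^x_{ab}\psi\|^2$ outside the $\lfloor N\rfloor$ largest is smaller than $1/N$. The Shannon entropy of these weights is thus at least $[1-W_x(\psi;N)]\ln N$. The distribution $|\la\chi|\psi\ra|^2$ refines them, so its entropy is no smaller. Taking $L\to\infty$ at fixed ${\cal E}$, and then $\eta\to0$, gives the bound $[\frac12-o(1)]\ln L$.

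\section*{S-E. Optimality of the exponent}

Consider the basis in which the spins are added one at a time from the left. By the proof of Lemma 3, it is a limit of eigenbases of Eq.~(\ref{eq:H}) with $|J_1|\gg|J_2|\gg\cdots$. In this basis $S_A$ is sharp at every cut. By Eq.~(\ref{S:moments}), the average weight of $S_B>L^{1/2+\eta}$ is less than $L^{-2\eta}$. Therefore
\begin{equation}
\la W_x(L^{1/2+\eta}+1)\ra\ge1-L^{-2\eta}
\end{equation}
for all $x$ simultaneously. The exponent $1/2$ in Theorem 1 cannot be increased, even for eigenbases of nearest-neighbor Heisenberg chains.

\end{document}
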